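\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}

\begin{document}

\title{Billiard trajectories with prescribed endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\ne B$ be points of a closed smooth strictly convex hypersurface
$X\subset\R^{m+1}$. We give a short proof that at least $n+1$ billiard
trajectories with $n$ reflections lead from $A$ to $B$. This contains a theorem
of M.~Farber and confirms the bound which he conjectured for even $m$.
The proof uses no spectral sequences or cohomology rings. It compares the
degrees in which a configuration space has homology with the nullity of a
trajectory.
\end{abstract}

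\maketitle

\section{\bf Introduction}

The idea of finding billiard trajectories as critical points of the length of an
inscribed polygon goes back to G.D.~Birkhoff \cite{Bi}, who applied it to
periodic orbits of convex plane tables. In higher dimensions, lower bounds on the
number of periodic orbits were obtained by Farber and Tabachnikov \cite{FT},
Farber \cite{F2} and Karasev \cite{K}. These bounds come from the cohomology
rings of spaces of inscribed polygons.

Throughout the paper $X\subset\R^{m+1}$, $m\ge1$, is a closed smooth strictly
convex hypersurface. A billiard trajectory from $A\in X$ to $B\in X$ with $n$
reflections is a sequence $A=x_0,x_1,\dots,x_n,x_{n+1}=B$ of points of $X$, with
$x_i\ne x_{i+1}$ for all $i$, such that the angle $x_{i-1}x_ix_{i+1}$ is bisected
by the normal to $X$ at $x_i$ for $i=1,\dots,n$. We are concerned with Problem A
of Farber's paper \cite{F1}.

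\smallskip
{\bf Problem:} {\it How many billiard trajectories with $n$ reflections must
join two different points of $X$?}
\smallskip

Theorem 1 of \cite{F1} gives at least $n+1$ trajectories if $m$ is odd, at least
$\lfloor (n+1)/2\rfloor+1$ if $m$ is even, and at least $n+1$ for every $m$ if
all the critical points of the length are nondegenerate. Farber conjectured that
$n+1$ is always a lower bound. His three estimates and his conjecture are all
contained in the following statement.

\begin{theorem}\label{main}
Let $X\subset\R^{m+1}$ be a closed smooth strictly convex hypersurface and let
$A,B\in X$, $A\ne B$. For every $n\ge0$ there are at least $n+1$ billiard
trajectories from $A$ to $B$ with $n$ reflections.
\end{theorem}

The bound is sharp, by an example from \cite{F1}. If $X$ is a round sphere and
$A,B$ are not antipodal, a trajectory advances along the great circle through $A$
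and $B$ by a constant angle $\alpha\in(0,2\pi)$. The endpoints prescribe a nonzero
value of $(n+1)\alpha$ modulo $2\pi$, which leaves exactly $n+1$ choices.

The proof in \cite{F1} truncates the space of polygons to a compact manifold with
boundary, following \cite{FT}, and bounds its Lusternik--Schnirelman category by
the cup-length. Most of the work goes into the cohomology ring, which is obtained
from a Leray spectral sequence by separate calculations for odd and even $m$. We
know of no other proof, and of no earlier proof of the conjecture.

The cup-products serve to prevent a single degenerate trajectory from accounting
for many homology classes. We observe that the geometry of billiards already
prevents this. The space of polygons has homology in the degrees
$0,m-1,\dots,n(m-1)$, as one exact sequence shows. A trajectory has nullity at
most $m$, and therefore the degrees to which it contributes differ by at most
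$m-2$ (we take $m\ge2$ here). So each of the $n+1$ degrees needs its own
trajectory.

Combining a bound on the nullity with local homology is a method of Gromoll and
Meyer \cite{GM1,GM2}. The closest use of it known to us is by Mazzucchelli
\cite{M}, who applied it to iterates of periodic billiard trajectories.
Apart from basic homology theory, we quote only two textbook facts about isolated
critical points; they are stated in Section \ref{nullity}. Everything concerning
billiards and configuration spaces is proved below.

Homology is taken with coefficients in $\Z_2$. For $n=0$ the chord $AB$ is the
required trajectory, so we assume $n\ge1$.

\section{\bf Billiard ball problem and a proper function on the configuration space}

In this section we realize the trajectories as the critical points of a function
with compact sublevel sets.

Put $x_0=A$, $x_{n+1}=B$ and $\ell_i=|x_i-x_{i+1}|$. The {\it open string
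configuration space} of \cite{F1} is
\[
G_n=\{(x_1,\dots,x_n)\in X^{n}:\ \ell_i>0\ \text{ for }\ i=0,\dots,n\}.
\]
For a smooth function $\phi:(0,\infty)\to\R$ define
\[
L_\phi:G_n\to\R,\qquad L_\phi=-\sum_{i=0}^n\phi(\ell_i).
\]
When $\phi(t)=t$ we write simply $L$.

For distinct $x,y\in X$ let $\tau(x,y)$ be the orthogonal projection of the unit
vector $(x-y)/|x-y|$ to $T_xX$. It is the gradient of the function
$x\mapsto|x-y|$ on $X$. We have
\begin{equation}\label{chords}
|\tau(x,y)|<1,\qquad\text{and}\qquad |\tau(x,y)|\to1\ \text{ as }\ |x-y|\to0.
\end{equation}
Indeed, by strict convexity every chord is transversal to $X$ at its ends, while
short chords of a compact smooth hypersurface are uniformly close to being
tangent.

A configuration is a critical point of $L_\phi$ exactly when
\begin{equation}\label{critical}
\phi'(\ell_{i-1})\,\tau(x_i,x_{i-1})+\phi'(\ell_i)\,\tau(x_i,x_{i+1})=0,
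\qquad i=1,\dots,n.
\end{equation}
For $\phi(t)=t$ this is the law of reflection. Thus the critical points of $L$
are the billiard trajectories from $A$ to $B$ with $n$ reflections.

\begin{lemma}\label{short}
There is $\varepsilon>0$, depending only on $X,A,B,n$, with the following
property. If $\phi'$ is positive and nonincreasing, then
$\ell_0,\dots,\ell_n>\varepsilon$ at every critical point of $L_\phi$.
\end{lemma}

\begin{proof}
Let $1\le i\le n$, and let $y,z$ be the two neighbours $x_{i\pm1}$ of $x_i$, taken
in either order. The two terms of \eqref{critical} have equal norms. Hence at a
critical point
\begin{equation}\label{monotone}
|x_i-y|\le|x_i-z|\quad\Longrightarrow\quad|\tau(x_i,y)|\le|\tau(x_i,z)|.
\end{equation}
This condition does not involve $\phi$. If the lemma were false, there would be a
sequence of configurations satisfying \eqref{monotone} and converging in $X^n$ to
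a polygon with an edge of length zero. Since $A\ne B$, the limit polygon also has
an edge of positive length, and so edges of the two kinds meet at some vertex.
Along the sequence, this vertex $x_i$ and its neighbours $y,z$ satisfy
$|x_i-y|\to0$ and $\lim|x_i-z|>0$. By \eqref{chords}, $|\tau(x_i,y)|\to1$ and
$\lim|\tau(x_i,z)|<1$. This contradicts \eqref{monotone}.
\end{proof}

\begin{corollary}\label{proper}
There is a smooth function $F:G_n\to\R$ with compact sublevel sets, which has the
same critical points as $L$ and equals $L$ in a neighbourhood of them.
\end{corollary}

\begin{proof}
Choose a smooth concave $\phi$ with $\phi(t)=t$ for $t\ge\varepsilon$ and
$\phi(t)\to-\infty$ as $t\to0$, and put $F=L_\phi$. Then $F=L$ on the open set
$\{\min_i\ell_i>\varepsilon\}$, which contains the critical points of both
functions by Lemma \ref{short}. Each term $-\phi(\ell_i)$ is bounded below on
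$G_n$ and tends to $+\infty$ as $\ell_i\to0$. Hence every set $\{F\le a\}$ is
closed in $X^n$.
\end{proof}

Corollary \ref{proper} takes the place of the truncation in
\cite[Proposition 4.1]{FT}; that proposition includes the periodic analogue of
Lemma \ref{short} for $\phi(t)=t$. Adding a barrier term is a familiar
variational device. A different barrier, a potential near the wall, was used for
billiards by Benci and Giannoni \cite{BG}.

\section{\bf Homology of the open string configuration space}

The Betti numbers of $G_n$ were found in \cite[\S4]{F1}, together with the ring
structure. By themselves they can be computed by dropping the condition
$x_n\ne B$. The argument is an instance of the deletion--contraction sequence
used by Eastwood and Huggett \cite{EH} for configuration spaces associated with
graphs.

\begin{proposition}\label{betti}
The Poincar\'e polynomial of $G_n$ is
\[
P_n(t)=1+t^{m-1}+t^{2(m-1)}+\dots+t^{n(m-1)}.
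\]
\end{proposition}

\begin{proof}
Identify $X$ with $S^m$ by a diffeomorphism and consider the open set
\[
D_n=\{(x_1,\dots,x_n)\in (S^m)^n:\ x_i\ne x_{i-1}\ \text{ for }\ i=1,\dots,n\},
\]
where $x_0=A$. Let $D_0$ and $G_0$ be one-point spaces. Sliding $x_n$ to
$-x_{n-1}$ along the unique shortest arc is a deformation retraction of $D_n$
onto a copy of $D_{n-1}$. By induction, $D_n$ is contractible.

The equation $x_n=B$ defines a submanifold $Z$ of codimension $m$, closed in
$D_n$. We have $D_n\setminus Z=G_n$ and $Z\cong G_{n-1}$ (for $n=1$ because
$A\ne B$). The exact sequence of the pair $(D_n,G_n)$ and the Thom isomorphism
for a tubular neighbourhood of $Z$ give
\[
\widetilde H_q(G_n)\cong H_{q+1}(D_n,D_n\setminus Z)\cong H_{q+1-m}(G_{n-1}).
\]
Thus $P_n=1+t^{m-1}P_{n-1}$, and $P_0=1$.
\end{proof}

\section{\bf Nullity and local homology of a billiard trajectory}\label{nullity}

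The next lemma is the linearized form of the fact that a trajectory issuing from
$A$ is determined by its first reflection point. For periodic trajectories the
same recurrence gives the bound $2m$; see \cite[\S3.1]{M}.

\begin{lemma}\label{kernel}
At any critical point of $L$ the kernel of the Hessian has dimension at most $m$.
\end{lemma}

\begin{proof}
Split the Hessian into blocks $Q_{ij}:T_{x_i}X\times T_{x_j}X\to\R$. Each term of
$L$ involves only two consecutive points, so $Q_{ij}=0$ for $|i-j|>1$. For
$1\le i<n$, differentiating $-|x_i-x_{i+1}|$ once in each variable gives
\[
Q_{i,i+1}(\xi,\eta)=\ell_i^{-1}\langle\pi_i\xi,\pi_i\eta\rangle,
\]
where $\pi_i$ is the orthogonal projection onto the hyperplane
$(x_i-x_{i+1})^\perp$. The chord $x_ix_{i+1}$ is transversal to $X$ at both ends,
so $\pi_i$ maps each of $T_{x_i}X$ and $T_{x_{i+1}}X$ isomorphically onto this
hyperplane. Hence the pairing $Q_{i,i+1}$ is nondegenerate.

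Let $(\xi_1,\dots,\xi_n)$ lie in the kernel, that is,
$\sum_jQ_{ij}(\,\cdot\,,\xi_j)=0$ for all $i$. If $\xi_1=\dots=\xi_i=0$ and $i<n$,
the $i$-th equation reads $Q_{i,i+1}(\,\cdot\,,\xi_{i+1})=0$, whence
$\xi_{i+1}=0$. Therefore the map $(\xi_1,\dots,\xi_n)\mapsto\xi_1$ embeds the
kernel into $T_{x_1}X$.
\end{proof}

Let $f$ be a smooth function on a finite-dimensional manifold $M$ without
boundary. The {\it local homology groups} (or critical groups) of an isolated
critical point $c$ are
\[
C_q(f,c)=H_q(S,S\setminus\{c\}),\qquad\text{where}\quad S=\{f\le f(c)\}.
\]
We use the following two standard facts.

\begin{enumerate}
\item[(M1)] {\it If $f$ has compact sublevel sets and finitely many critical
points, then $\dim H_q(M)\le\sum_c\dim C_q(f,c)$ for all $q$.}
\item[(M2)] {\it If an isolated critical point $c$ has Morse index $\lambda$ and
nullity $\nu$, then the set of $q$ with $C_q(f,c)\ne0$ equals $\{\lambda\}$, or
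equals $\{\lambda+\nu\}$, or lies in the open interval $(\lambda,\lambda+\nu)$.}
\end{enumerate}

Statement (M1) is the weak form of the Morse inequalities; see
\cite[Chapter I, \S4]{C} or \cite[Chapter 8]{MW}. For (M2) see
\cite[Corollary 8.4]{MW} or \cite[Chapter I, \S5]{C}. It comes from the
splitting and shifting theorems of \cite{GM1}: in suitable coordinates near $c$,
the function $f$ is a nondegenerate quadratic form of index $\lambda$ plus a
function $g$ of the remaining $\nu$ variables, and
$C_q(f,c)\cong C_{q-\lambda}(g,0)$. The three alternatives occur when $g$ has at
$0$ a local minimum, a local maximum, or neither.

\begin{corollary}\label{gap}
Let $c$ be an isolated critical point of the function $F$ of Corollary
\ref{proper}. If $C_p(F,c)\ne0$ and $C_q(F,c)\ne0$ with $p<q$, then
$q-p\le m-2$.
\end{corollary}

\begin{proof}
Only the third alternative of (M2) is possible, so $\lambda<p<q<\lambda+\nu$ and
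$q-p\le\nu-2$. Since $F=L$ near $c$, Lemma \ref{kernel} gives $\nu\le m$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

By Corollary \ref{proper} it suffices to show that $F$ has at least $n+1$
critical points. We may assume that it has only finitely many.

Let $m\ge2$. By Proposition \ref{betti} and (M1), for each $k=0,1,\dots,n$ there
is a critical point $c_k$ with
\[
C_{k(m-1)}(F,c_k)\ne0.
\]
Any two of the degrees $k(m-1)$ differ by at least $m-1$. By Corollary
\ref{gap}, the points $c_0,\dots,c_n$ are pairwise distinct.

If $m=1$, Proposition \ref{betti} says that $G_n$ has $n+1$ connected components.
Since the sublevel sets of $F$ are compact, $F$ attains a minimum on each
component, and these minima are $n+1$ critical points. \qed

\begin{thebibliography}{GM2}

\bibitem[BG]{BG} V.~Benci and F.~Giannoni, {\it Periodic bounce trajectories with
a low number of bounce points}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
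{\bf 6} (1989), 73--93.

\bibitem[Bi]{Bi} G.D.~Birkhoff, {\it On the periodic motions of dynamical
systems}, Acta Math. {\bf 50} (1927), 359--379.

\bibitem[C]{C} K.-C.~Chang, {\it Infinite Dimensional Morse Theory and Multiple
Solution Problems}, Birkh\"auser, Boston, 1993.

\bibitem[EH]{EH} M.~Eastwood and S.~Huggett, {\it Euler characteristics and
chromatic polynomials}, European J. Combin. {\bf 28} (2007), 1553--1560.

\bibitem[F1]{F1} M.~Farber, {\it Topology of billiard problems, I}, Duke Math. J.
{\bf 115} (2002), 559--585; arXiv:math/0006049.

\bibitem[F2]{F2} M.~Farber, {\it Topology of billiard problems, II}, Duke Math. J.
{\bf 115} (2002), 587--621; arXiv:math/0006085.

\bibitem[FT]{FT} M.~Farber and S.~Tabachnikov, {\it Topology of cyclic
configuration spaces and periodic trajectories of multi-dimensional billiards},
Topology {\bf 41} (2002), 553--589; arXiv:math/9911226.

\bibitem[GM1]{GM1} D.~Gromoll and W.~Meyer, {\it On differentiable functions with
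isolated critical points}, Topology {\bf 8} (1969), 361--369.

\bibitem[GM2]{GM2} D.~Gromoll and W.~Meyer, {\it Periodic geodesics on compact
Riemannian manifolds}, J. Differential Geom. {\bf 3} (1969), 493--510.

\bibitem[K]{K} R.N.~Karasev, {\it Periodic billiard trajectories in smooth convex
bodies}, Geom. Funct. Anal. {\bf 19} (2009), 423--428; arXiv:0905.1761.

\bibitem[MW]{MW} J.~Mawhin and M.~Willem, {\it Critical Point Theory and
Hamiltonian Systems}, Applied Mathematical Sciences 74, Springer, New York, 1989.

\bibitem[M]{M} M.~Mazzucchelli, {\it On the multiplicity of non-iterated periodic
billiard trajectories}, Pacific J. Math. {\bf 252} (2011), 181--205;
arXiv:1012.5593.

\end{thebibliography}

\end{document}
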